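# Sliding singlets, ferromagnetic planes and exact u2d2 order in a spin-1/2 model of bcc ³He

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the u2d2 spin structure for quantum spins 1/2 on the bcc lattice, with no mean-field or large-spin approximation. We give an isotropic, cubic Hamiltonian, coupling at most four spins at a time, whose ground states all have u2d2 long-range order unless they are macroscopically saturated. It has exactly six singlet ground states. The proof rests on a four-spin term that lets singlets slide between lattice planes, and whose ground space we determine completely. When this term is strong and is added to the usual exchange Hamiltonian of ³He, the equilibrium state tends to u2d2 under a sharp inequality between the exchange frequencies. The inequality holds for the leading Monte Carlo frequencies. The added term is a theoretical device, and the case without it remains open.

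---

Below about 1 mK the nuclear spins of bcc ³He form ferromagnetic (100) planes, stacked two up and two down [1]. Gov and Polturak [2] attributed this u2d2 order to a hyperfine coupling with correlated zero-point motion. Their rule is that equal numbers of nuclear spins lie along and against an array of oscillating dipoles. This is one linear constraint per sublattice, which exponentially many arrangements satisfy, and u2d2 is chosen as the simplest. The standard theory uses cyclic exchange of atoms [3,4], with frequencies computed by path-integral Monte Carlo [5]. There u2d2 is obtained by treating the spins as classical vectors, with spin-wave corrections, or by diagonalizing small clusters [6,7]. For spin 1/2 the quantum corrections are large [6]. We know of no proof of u2d2 order for spins 1/2 whose interaction singles out neither a spin direction nor a crystal axis.

We give such a proof below, in statement (IV). Statement (V) then connects the solvable model with the exchange frequencies of helium. The closest exact work is that of Dmitriev, Krivnov and Ovchinnikov [8]. They found ordered singlets degenerate with the ferromagnet, including a striped singlet on a ladder (see [9] for frustration-free ferromagnets in general). In our model both the axis and the period are chosen spontaneously. Our first step adapts the mechanism of Nagaoka ferromagnetism [10], with a singlet in the role of the hole.

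We measure lengths in half the cubic lattice constant, so the sites are the integer points whose three coordinates have equal parity. The even and odd points form two simple cubic sublattices. The crystal is periodic, with side $L\ge12$ divisible by 4 and $N=L^3/4$ sites. Let $P_{rr'}$ exchange two spins, and let $s_{rr'}=(1-P_{rr'})/2$ project on their singlet.

An *$x$-link* is a pair $r,\ r+2\hat x$, and an *$x$-plane* is a set of sites with fixed $x$. A *wall* consists of all $x$-links joining the same two $x$-planes. The same terms are used for $y$ and $z$. For a square $abcd$ of links, with cyclic permutation $C$, define

$$\Pi_{abcd}=\tfrac14\left(P_{ac}+P_{bd}-C-C^{-1}\right).\tag{1}$$

Evaluating (1) on the six multiplets of four spins shows that it is the projector on the triplet generated by

$$(\sigma_a^--\sigma_b^-+\sigma_c^--\sigma_d^-)\,|\!\uparrow\uparrow\uparrow\uparrow\rangle.\tag{2}$$

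Each folded ring of four nearest-neighbor bonds is a tetrahedron. Its two diagonals $e,f$ are perpendicular links, one on each sublattice. Our basic Hamiltonian is

$$H_L=\sum_{\rm squares}\Pi+\sum_{\rm tetrahedra}s_es_f\ \ge0.\tag{3}$$

Let $\mathrm{Sym}(B)$ denote the states of maximal spin on a set $B$. Let $\mathcal L_x$ be the tensor product of these spaces over all $x$-planes. It is spanned by *layered product states*, in which all spins of plane $x$ point along a unit vector $\mathbf n_x$.

Every term of (3) annihilates $\mathcal L_x$. Indeed, one of $e,f$ lies in an $x$-plane. Also, two opposite sides of any square can be interchanged without moving a site out of its $x$-plane, and (2) is odd under this interchange. The same holds for $\mathcal L_y$ and $\mathcal L_z$. The converse starts from the following property.

**(I)** *If every term of $H_L$ annihilates $\psi$, then $s_es_f\psi=0$ for any two disjoint perpendicular links, however far apart.*

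Let $e=(a,b)$ and $e'=(d,c)$ be opposite sides of a square, and put $R_{ee'}=P_{ad}P_{bc}$. The operator $1-R_{ee'}$ annihilates the product of singlets on $e$ and $e'$. It maps a singlet on $e$ times a triplet on $e'$ into the multiplet (2). Hence $s_e(1-R_{ee'})=s_e(1-R_{ee'})\Pi$, and

$$s_e\psi=R_{ee'}\,s_{e'}\psi.\tag{4}$$

A singlet therefore slides along its wall, exchanging places with the contents of the links it meets.

Take a rectangular patch of this wall, of at least $4\times4$ links, that contains $e$. Iterating (4) around a closed path shows that $\chi=s_e\psi$ is invariant under the resulting permutation of the other links. Wilson's theorem [11] states that, on a finite 2-connected simple bipartite graph other than a polygon, closed paths of one vacancy generate all even permutations of the other vertices. So $\chi$ is invariant under all even permutations of the other links of the patch.

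In either plane of the wall, the patch contains a square disjoint from $e$, and $\Pi\chi=0$ for that square. Conjugating by even permutations gives $\Pi_{abcd}\chi=0$ for *any* four sites of that plane in the patch, other than the end of $e$, in any order. The three inequivalent orders give three mutually orthogonal triplets (2). Thus no four of these sites have a component of total spin 1.

For five sites, the states with this property form a space invariant under permutations and spin rotations. By Schur–Weyl duality it is a sum of entire eigenspaces of the total spin. The eigenspaces with spin 3/2 and 1/2 both contain states in which four of the spins have spin 1, so only spin 5/2 remains. Since the patch is arbitrary, (I) holds whenever $f$ lies in one of the two planes of the wall of $e$.

If $f$ is any other perpendicular link on the same sublattice, it avoids both planes, so sliding $e$ commutes with $s_f$. We slide $e$ into one of the planes of the wall of $f$, and apply the previous case with the roles reversed. If $e$ and $f$ are on different sublattices, the two slidings commute. They bring $e$ and $f$ onto one tetrahedron, where the second term of (3) applies. This proves (I).

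We can now find the whole ground space.

**(II)** *The kernel of $H_L$ is $\mathcal L_x+\mathcal L_y+\mathcal L_z$.*

Let $H_L\psi=0$. We treat the $x$-walls one at a time, omitting on each sublattice the wall that closes the period. Suppose $s_f\psi=0$ on all walls already treated. These walls join the $x$-planes into blocks. A link $e$ of the next wall connects two different blocks $B_1,B_2$.

Write $s_e\psi$ as the singlet on $e$ times a state $\chi'$ of the other spins. By (I) and the inductive assumption, $\chi'$ is symmetric in each block, with the ends of $e$ removed. Contraction with the singlet on $e$ is a map

$$\mathrm{Sym}(B_1)\otimes\mathrm{Sym}(B_2)\to\mathrm{Sym}(B_1\setminus e)\otimes\mathrm{Sym}(B_2\setminus e).\tag{5}$$

Represent symmetric states of $B_j$ by homogeneous polynomials in $(p_j,q_j)$. The adjoint of (5) is then proportional to multiplication by the bracket $[12]=p_1q_2-q_1p_2$. This is injective, so (5) is onto.

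There is consequently a state $\phi\in\mathcal L_x$, symmetric in every block, with $s_e\phi=s_e\psi$. The difference $\psi-\phi$ is a ground state, and by (4) it has no singlet anywhere on the new wall. Subtracting $\phi$ changes neither the earlier walls nor $s_f\psi$ for $y$- and $z$-links.

We continue through the $x$-, $y$- and $z$-walls. The remainder is symmetric on each sublattice, so it lies in $\mathcal L_x$. This proves (II).

We also need the counterpart of (II) for the infinite crystal.

**(III)** *A state $\omega$ of the infinite lattice in which every term of $H_L$ has zero expectation is a statistical mixture of layered product states.*

Such states form a compact convex set whose extreme points are pure, and the layered product states form a compact set. By the Krein–Milman theorem it suffices to treat pure $\omega$. A pure state clusters [12]: for local $A$, $\omega(AB)-\omega(A)\omega(B)\to0$ when $B$ is bounded and its support moves to infinity.

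Equation (4) and statement (I) use finitely many terms at a time, so they apply to the vector representing $\omega$. By (4), $\omega(s_f)$ is constant on each wall. Moving $f$ far along its wall in (I) gives $\omega(s_e)\,\omega(s_f)=0$ for all perpendicular $e,f$. Thus at most one direction, say $x$, carries singlets, and the vector is invariant under finite permutations within each $x$-plane.

Any one spin in an expectation value can now be moved far away in its plane. Clustering then makes $\omega$ a product state, with one Bloch vector $\mathbf n_x$ per plane. Finally, $0=\omega(s_f)=(1-|\mathbf n_x|^2)/4$ for a link in that plane. This proves (III).

We turn to the stacking of the planes. There are six u2d2 patterns $\tau$, two for each axis. For the $x$ axis they divide the sites into sets $U_\tau,D_\tau$ according to $x$ mod 4, as $\{0,1\},\{2,3\}$ or as $\{1,2\},\{3,0\}$. Put

$$\mathbf M_\tau=\sum_{r\in U_\tau}\boldsymbol\sigma_r-\sum_{r\in D_\tau}\boldsymbol\sigma_r,\qquad \mathbf M_0=\sum_r\boldsymbol\sigma_r .\tag{6}$$

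Let $\Phi_\tau$ be the unique singlet in $\mathrm{Sym}(U_\tau)\otimes\mathrm{Sym}(D_\tau)$, a state of the Lieb–Mattis type [13]. Let $Q$ project on total spin zero of a planar ring of four nearest-neighbor bonds (a rhombus), and define

$$H_*=H_L+\sum_{\rm rhombi}Q+\sum_{r}\sum_{\alpha=x,y,z}s_{r,\,r+4\hat\alpha}.\tag{7}$$

This Hamiltonian is invariant under spin rotations, time reversal and the full bcc space group.

**(IV)** *The ground energy of $H_*$ is zero. For every sequence of ground states with $L\to\infty$,*

$$\frac1{N^2}\sum_{\tau=1}^6\langle\mathbf M_\tau^2\rangle=1-\frac{\langle\mathbf M_0^2\rangle}{N^2}+o(1).\tag{8}$$

*For each $L$, the six states $\Phi_\tau$ are a basis of the singlet ground states.*

Along any axis, a rhombus occupies planes $j-1,j,j,j+1$. Three of its sites therefore lie in one of $U_\tau,D_\tau$, and three spins coupled to 3/2 cannot form a singlet with a fourth. The last term of (7) connects sites of the same set. Hence $H_*$ annihilates $\mathrm{Sym}(U_\tau)\otimes\mathrm{Sym}(D_\tau)$.

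To obtain (8), note that the last term of (7) makes any ground state symmetric within each of the 16 classes of sites mod 4. Let $\mathbf m_\tau$ and $\mathbf m'_\tau$ be the sums (6) restricted to two disjoint cubic cells of 16 sites, and divided by 16. Then

$$N^{-2}\langle\mathbf M_\tau^2\rangle=\langle\mathbf m_\tau\cdot\mathbf m'_\tau\rangle+O(1/N),$$

and likewise for $\mathbf M_0$. It is thus enough to evaluate a local quantity in any limit state.

By (III), that state is a mixture of layered product states annihilated by all terms of (7). The last term imposes $\mathbf n_{j+4}=\mathbf n_j$. Vanishing overlap with two singlets on opposite sides of a rhombus imposes $\mathbf n_j=\mathbf n_{j-1}$ or $\mathbf n_j=\mathbf n_{j+1}$. So the spins take one value $\mathbf u$ on some $U_\tau$ and one value $\mathbf v$ on $D_\tau$. The cell averages are $(\mathbf u+\mathbf v)/2$ for $\mathbf m_0$, $(\mathbf u-\mathbf v)/2$ for $\mathbf m_\tau$, and zero for the other five patterns. Their squares add to one, which gives (8).

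Now let $\psi$ be a singlet ground state. By (II), $\psi=\psi_x+\psi_y+\psi_z$ with $\psi_\alpha\in\mathcal L_\alpha$. Projecting on total spin zero, we may take each part to be a singlet.

The projector $s_{r,r+4\hat x}$ annihilates $\psi$, $\psi_y$ and $\psi_z$, and therefore also $\psi_x$. Thus $\psi_x$ is symmetric in each of the four classes $x=0,1,2,3$ mod 4, which have $\nu=N/4$ sites each. In the same way, $Qs_e\psi_x=0$ for an $x$-link $e$ disjoint from the rhombus of $Q$.

Assign variables $(p_j,q_j)$ to class $j$. Symmetrization sends a product of singlets to the corresponding product of brackets $[jk]$. The rotation invariants of degree $\nu$ in each class are the forms of degree $\nu$ in $X$ and $Y$, where

$$X=[01][23],\qquad Y=[12][30],\qquad Z=[02][13]=X-Y.\tag{9}$$

Through the inner product, $\psi_x$ is a linear functional on these forms. Choose a rhombus in classes $0,1,1,2$ and a link $e$ joining classes 0 and 2. The condition $Qs_e\psi_x=0$ makes the functional vanish on multiples of $[01][12][02]$, and hence on multiples of $XYZ$. It is therefore a combination of evaluations at the three distinct roots $X=0$, $Y=0$ and $Z=0$.

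These three evaluations are known states. The two $\Phi_\tau$ with axis $x$ vanish on multiples of $X$ and of $Y$, respectively. The Néel singlet $\Phi_{\rm N}$, which is symmetric on each sublattice, vanishes on multiples of $Z$. The same reasoning applies to $\psi_y$ and $\psi_z$, so

$$\psi=\sum_\tau c_\tau\Phi_\tau+c\,\Phi_{\rm N}.$$

But $Q\Phi_{\rm N}\ne0$, because $X^{\nu-1}Y$ does not vanish at the root of $Z$. Hence $c=0$.

For linear independence, apply $s_e$ to a vanishing combination of the $\Phi_\tau$, with $e$ as above. Only the two states with axis $x$ survive, and their combination must vanish on multiples of $Z$. Testing it on $ZX^{\nu-1}$ and $ZY^{\nu-1}$ shows that both coefficients are zero. The other axes are alike, and (IV) is proved.

By (8), every unmagnetized ground state has the full classical u2d2 order parameter. The ferromagnet is also a ground state. This cannot be avoided in an isotropic model having the u2d2 product state as a ground state, since the spin-raising operator takes that state to the ferromagnet. Ordinary exchange removes the degeneracy, as we show next.

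The usual Hamiltonian of bcc ³He is [4]

$$H_{\rm ex}=J_{nn}\sum_{\rm 1st}P+J_{nnn}\sum_{\rm 2nd}P-J_t\sum_{\rm triangles}(C+C^{-1})+K_P\sum_{\rm rhombi}(C+C^{-1})+K_F\sum_{\rm tetrahedra}(C+C^{-1}).\tag{10}$$

Here $C$ is the cyclic permutation around the ring, and each triangle has two nearest-neighbor sides and one link. We assume $K_P>0$ and $K_F\ge0$, and define

$$j=J_{nn}-6J_t+3K_P+3K_F,\qquad\kappa=3K_P+K_F,\qquad b=\kappa+J_{nnn}-4J_t.\tag{11}$$

Let $\lambda$ be the smaller eigenvalue of $\begin{pmatrix}b&j\\ j&\kappa\end{pmatrix}$. It is positive exactly when

$$j^2<\kappa b.\tag{12}$$

One objection to exchange theories is their dependence on longer cycles [2]. We therefore allow any further interaction $W=\sum_\Lambda W_\Lambda$ with the space-group symmetry, whose terms are invariant under spin rotations. Its size is measured by

$$\|W\|_*=\sum_{\Lambda\ni0}|\Lambda|\,(d_\Lambda+2)^2\,\|W_\Lambda\|,\tag{13}$$

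where $d_\Lambda$ is the largest coordinate difference in the finite set $\Lambda$. In a finite crystal we keep the terms with $d_\Lambda<L/2$.

**(V)** *Let $H=\mu H_0+H_{\rm ex}+W$, where $H_0$ is $H_L$ or $H_*$. Assume (12) and $2\|W\|_*<\lambda$. Take the Gibbs state at a fixed temperature $T>0$, or any ground state averaged over the space group and spin rotations. As $\mu\to\infty$ and $L\to\infty$, at any relative rate, all local expectations converge to those of the uniform mixture of u2d2 product states. In particular, for each $r\neq0$,*

$$\langle\boldsymbol\sigma_0\cdot\boldsymbol\sigma_r\rangle\to\tfrac13\sum_{\alpha=x,y,z}\cos\frac{\pi r_\alpha}{2}.\tag{14}$$

*The criterion is sharp: if $H_0=H_L$, $W=0$ and $j^2>\kappa b$, no limit state is a mixture of u2d2 states.*

We first compute the energy of layered product states, using an elementary cluster argument of the kind in [14]. The standard reduction of (10) to Pauli matrices [4,15] gives pair terms $\boldsymbol\sigma\cdot\boldsymbol\sigma'$ for first, second and third neighbors. Their coefficients are $j/2$, $(J_{nnn}-4J_t+K_P+2K_F)/2$ and $K_P/4$. Each four-ring also contributes its frequency times $G/4$, where

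$$G=(\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2)(\boldsymbol\sigma_3\!\cdot\!\boldsymbol\sigma_4)+(\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_4)(\boldsymbol\sigma_2\!\cdot\!\boldsymbol\sigma_3)-(\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_3)(\boldsymbol\sigma_2\!\cdot\!\boldsymbol\sigma_4).$$

Write $c_\pm=\mathbf n_x\cdot\mathbf n_{x\pm1}$ and $d=\mathbf n_{x-1}\cdot\mathbf n_{x+1}$. Per site, four first-neighbor pairs connect adjacent planes. One second-neighbor pair and four third-neighbor pairs connect planes two apart. All six rhombi and four of the six tetrahedra have $G=2c_+c_--d$, and the other two tetrahedra have $G=2c_\pm^2-1$. Up to a constant, the energy per site is the average over $x$ of

$$\epsilon_x=j(c_++c_-)+\tfrac12(b+K_F)\,d+\left(\tfrac32K_P+K_F\right)(2c_+c_--d)+\tfrac12K_F\,(c_+^2+c_-^2).\tag{15}$$

Introduce the orthogonal vectors $\mathbf a_\pm=(\mathbf n_{x+1}\pm\mathbf n_{x-1})/2$, for which $|\mathbf a_+|^2+|\mathbf a_-|^2=1$. Put

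$$\xi=|\mathbf a_+|,\qquad u=\mathbf n_x\cdot\mathbf a_+,\qquad\zeta^2=u^2+|\mathbf n_x\times\mathbf a_-|^2 .$$

Then $c_++c_-=2u$, $d=2\xi^2-1$, $2c_+c_--d=2\zeta^2-1$, and $c_+^2+c_-^2=2(1+2u^2-\xi^2-\zeta^2)$. With $\epsilon_0$ the u2d2 value,

$$\epsilon_x-\epsilon_0=b\,\xi^2+2ju+\kappa\,\zeta^2+2K_Fu^2.\tag{16}$$

For $\xi>0$, orthogonality gives $|\mathbf n_x\times\mathbf a_-|^2\ge(1-\xi^2)u^2/\xi^2$. So $|u|\le\xi\zeta$, which is also true for $\xi=0$. It follows that

$$\epsilon_x-\epsilon_0\ge\lambda\,\Delta_x,\qquad\Delta_x=\xi^2+\zeta^2.\tag{17}$$

The defect $\Delta_x$ vanishes for all $x$ only if $\mathbf n_{x+1}=-\mathbf n_{x-1}$ and $\mathbf n_{x+1}=\pm\mathbf n_x$, which is the u2d2 sequence.

To include $W$, we use

$$|\mathbf n_{x+1}+\mathbf n_{x-1}|\le2\sqrt{\Delta_x},\qquad \min_\pm|\mathbf n_{x+1}\pm\mathbf n_x|\le2\sqrt{\Delta_x}.$$

The second bound follows from $|\mathbf n_x\times\mathbf n_{x+1}|\le\xi+\zeta$. Consider a window of $d_\Lambda+2$ planes covering $\Lambda$ and $\Lambda+(1,1,1)$. Starting from its first plane, these bounds produce a perfect u2d2 sequence $\tilde{\mathbf n}$ with

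$$\delta^2\equiv\max|\mathbf n_x-\tilde{\mathbf n}_x|^2\le4(d_\Lambda+2)\sum_{\rm window}\Delta_x .$$

The expectation of $W_\Lambda$ is affine in each Bloch vector, with first and mixed second derivatives bounded by $\|W_\Lambda\|$. At the collinear configuration $\tilde{\mathbf n}$, rotation invariance makes each gradient parallel to the local spin. Moreover, $\tilde{\mathbf n}_x\cdot(\mathbf n_x-\tilde{\mathbf n}_x)=-|\mathbf n_x-\tilde{\mathbf n}_x|^2/2$. By Taylor's formula, replacing $\mathbf n$ by $\tilde{\mathbf n}$ changes the expectation by at most $|\Lambda|^2\|W_\Lambda\|\,\delta^2/2$.

The sum over the two translates has the same value in both u2d2 patterns of a given axis. After summing over shapes $\Lambda$, cubic symmetry makes the three axes equal as well. Let $E$ be the energy per site of $H_{\rm ex}+W$, and $E_0$ its u2d2 value. Any translation-invariant mixture of layered product states then obeys

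$$E-E_0\ge\left(\lambda-2\|W\|_*\right)\langle\Delta_x\rangle,\tag{18}$$

where $\Delta_x$ is taken along the layering axis of each component.

We return to the quantum problem, with $k_B=1$. The u2d2 product state has zero entropy and is annihilated by $H_0$. Using it as a trial state for the free energy gives

$$\frac1N\left[\mu\langle H_0\rangle+\langle H_{\rm ex}+W\rangle-TS\right]\le E_0+o(1).\tag{19}$$

Since $S\le N\ln2$, we have $\langle H_0\rangle/N=O(1/\mu)$ uniformly in $L$. Any limit state $\omega$ therefore satisfies (III). Averaging over translations, we may take the weights of its mixture to be translation invariant.

The restriction of $\omega$ to a cube of even side $n$ is supported on a space of dimension at most $3(n^2+1)^n$. Subadditivity of entropy gives

$$\limsup S/N\le4n^{-3}\ln\left[3(n^2+1)^n\right]$$

for every such $n$, so $S/N\to0$. Equation (19) now yields $E\le E_0$, and (18) forces $\Delta_x=0$ almost surely. Thus $\omega$ is a mixture of u2d2 states, and symmetry makes it the uniform one. All limit states coincide, which proves convergence and (14).

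For sharpness, take coplanar spins that turn alternately through angles $\theta_1$ and $\theta_2$ from plane to plane. With $g=\cos\frac{\theta_1+\theta_2}2$ and $h=\cos\frac{\theta_1-\theta_2}2$, Eq. (16) becomes

$$bg^2+2jgh+\kappa h^2+2K_Fg^2h^2 .$$

If $j^2>\kappa b$, this is negative for suitable small $g,h$. The state is annihilated by $H_L$, and closing it periodically costs only a surface energy. Using it in (19) gives $E<E_0$ in every limit state. This completes the proof of (V).

Near melting, the leading Monte Carlo frequencies are $J_{nn}\simeq0.46$, $J_t\simeq0.19$ and $K_P\simeq0.27$ mK [5]. In mK they give

$$j=0.13+3K_F,\qquad\kappa=0.81+K_F,\qquad b=0.05+K_F+J_{nnn}.$$

For these central values, (12) holds for every $J_{nnn}\ge0$ and $0\le K_F\le0.05$ mK. The term $H_L$ does not make this choice, since it gives zero energy equally to the ferromagnet, the Néel state, the canted states and all (100) spirals. The frequencies of the bcc Wigner crystal, which is expected to be a Néel antiferromagnet [15], violate (12).

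In summary, u2d2 long-range order occurs exactly for spins 1/2 with short-range, isotropic and cubic interactions. For the stiffened exchange Hamiltonian, one sharp inequality decides whether u2d2 is selected, and sufficiently weak cycles of all lengths leave the selection intact. These results fall short of a theory of the real solid in three respects. We have not derived $H_L$ from atomic motion, and $\mu=0$ is not covered. Statement (V) gives order at each fixed distance as $\mu\to\infty$, rather than infinite-range order at finite $\mu$. Finally, the bound on $W$ is conservative, and we do not claim that the five- and six-atom cycles of helium satisfy it. The phonon spectrum and the volume dependence discussed in [2] are not addressed.
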